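\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Kinetic Equation for the Compactivity of Tapped Hard Rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the response of a model powder to an arbitrary sequence of weak taps. The powder is an infinite line of hard rods. A tap ejects each rod with probability $p$, and the holes are refilled at random until the line is blocked. The volume ensemble of this system is the ``two-volumes'' model of Edwards and Grinev. We prove, without a closure assumption, that for dense packings and weak taps the gaps acquire the statistics of this ensemble. The compactivity obeys $X_n=X_{n-1}+p_n^2-2p_ne^{-1/X_{n-1}}$, with vanishing relative errors in the two rates. This gives $X\simeq1/\ln(2/p)$ in the steady state, and it gives the whole hysteresis curve. With $N$ taps at each strength the irreversible branch joins the reversible one at $p\approx N^{-1/2}$, and for a continuous ramp the junction is described by Dawson's integral. We also find the highest density which $N$ weak taps can produce, and a schedule which attains it.
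\end{abstract}

\maketitle
\noindent PACS numbers 45.70.Cc, 05.40.-a, 81.05.Rm

\section{Introduction}

The density of a tapped powder depends on the whole sequence of taps which it has received. At fixed amplitude it relaxes as the inverse logarithm of the number of taps \cite{Knight}. When the amplitude is cycled, a loose column first climbs an irreversible branch and afterwards moves up and down a reversible one \cite{Nowak}.

Edwards and Grinev \cite{EG} explained the two branches qualitatively. They gave each grain a volume between $v_0$ and $v_1$, let its internal coordinates obey a Fokker-Planck equation, and guessed a relation between the compactivity $X$ and the amplitude. Three difficulties remain in that theory. The ensemble is assumed, $X$ is tied to the present amplitude although it ought to evolve with the packing, and the relaxation comes out exponential. In this paper we remove all three for a microscopic model with the same equation of state, in the limit of dense packings and weak taps.

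Take rods of unit length on a line, separated by gaps $x_j$. A configuration is blocked if no further rod fits, that is if every $x_j<1$. In the canonical volume ensemble \cite{EO} the gaps are independent, with weight $e^{-x/X}$ on $[0,1)$ \cite{TV}. The volume per rod is therefore
\begin{equation}\label{eos}
\frac1\rho=1+X-\frac{1}{e^{1/X}-1}.
\end{equation}
This is the equation of state of \cite{EG} with $v_0=1$, $v_1=2$ and $\lambda=1$. For small $X$ the gaps are exponential variables of mean $X$, and $\rho/(1-\rho)\simeq1/X$.

Our dynamics is a discrete-tap version of the parking lot model. The inverse logarithmic law of that model is known from approximate theories \cite{PLM}, and its interpretation as a layer of a tapped column is due to the Chicago group \cite{Chicago}. The closest earlier work is that of Kolan, Nowak and Tkachenko \cite{Kolan}. They assumed independent exponential gaps and identified the two rare processes which change the density; see also \cite{TTV}. The form of our equation is suggested by their argument. Hysteresis has been simulated in the parking lot model \cite{TTV2}, and it has been explained in a lattice model by a ``normal solution'' of the master equation \cite{Prados}. Tarjus and Viot \cite{TV} tested the volume ensemble numerically and posed the problem of predicting the state produced by a given protocol, which they then treated by an approximate closure \cite{TV2}. We solve this problem with controlled errors for the model defined below. To our knowledge neither such a proof nor the hysteresis curves and the optimal schedule of Section III have been given before.

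\section{``Two-volumes'' model of hard rods: derivation of the kinetic equation}

We consider an infinite blocked line. Tap number $n$ ejects each rod independently with probability $p_n$. Rods are then dropped one at a time, uniformly over the available positions, until no more fit.

A maximal run of $k$ adjacent ejected rods, whose $k+1$ gaps have the sum $s$, leaves a hole of length $k+s$. The hole receives $k'$ rods, with $1\le k'\le2k$, and the new gaps have the sum $s+k-k'$. We write this as $k\to k'$. For $k=1$ the first rod dropped turns the two gaps into $Us$ and $(1-U)s$, with $U$ uniform on $(0,1)$. We call this an \emph{exchange}. If it leaves room for a second rod we have a \emph{capture}, $1\to2$. Captures and \emph{multiple runs} ($k\ge2$) are called \emph{events}, and $k$ is the \emph{size} of the event.

The physical picture is that frequent exchanges establish the ensemble while rare events change its compactivity. A rod causes a capture with probability about $p\,b(X)$, where
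\[
b(X)=2e^{-1/X},
\]
and a loss $2\to1$ with probability about $p^2$. This suggests
\begin{equation}\label{kin}
X_n=X_{n-1}+p_n^2-p_nb(X_{n-1}).
\end{equation}
To justify (\ref{kin}) we must control exponentially small probabilities with small relative error, over exponentially long times.

Let $\zeta$ be large. Put $\Lambda=e^{\sqrt\zeta}$, $\varepsilon=\zeta^{-1/5}$ and $\gamma=\Lambda^{-3}$, and let $\ell$ be the odd integer nearest to $\Lambda^{40}$. The \emph{block mean} $\bar x_j$ is the mean of the $\ell$ gaps centred on $j$, and the local density is $\rho=1/(1+\bar x_j)$. The initial gaps are independent and identically distributed, with
\begin{equation}\label{init}
\Lambda^{-1}\le X_0=\mathbb E x\le\zeta^{-1},\qquad \Pr\{x>(1+t)/\zeta\}\le e^{-t}\quad(t\ge0).
\end{equation}
A volume ensemble qualifies, and so does a perfect lattice. The \emph{protocol} is any prescribed sequence of at most $e^\Lambda$ strengths $0\le p_n\le e^{-\zeta}$. We measure durations by $\tau_n=p_1+\dots+p_n$. Starting from $X_0^\pm=X_0$, define
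\begin{equation}\label{pm}
X^\pm_n=X^\pm_{n-1}+(1\pm\varepsilon)p_n^2-(1\mp\varepsilon)p_nb(X^\pm_{n-1}).
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{The following hold for all sufficiently large $\zeta$, uniformly in the protocol and the initial state.}

\emph{(i) With probability at least $1-e^{-\Lambda}$, after every tap $n$ and for every block within distance $e^\Lambda$ of the origin,}
\begin{equation}\label{main}
X_n^--\gamma\le\bar x_j\le X_n^++\gamma .
\end{equation}
\emph{Moreover $(1-\varepsilon)X_n\le X_n^-\le X_n^+\le(1+\varepsilon)X_n$.}

\emph{(ii) If $\tau_n\ge\ell^{20}$, the empirical distribution of any fixed number of consecutive gaps in $[0,\ell^{20}]$, measured in units of $X_n$, tends in probability as $\zeta\to\infty$ to that of independent unit exponentials.}

\medskip
The rest of this section is the proof.

\medskip\noindent\emph{Conventions.} We use the scales
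\[
\eta=\zeta^{-1/4},\quad\delta=\Lambda^{-18},\quad\delta'=\Lambda^3\delta,\quad K=\Lambda^2,\quad t_0=\ell^5,\quad S=\ell^{10},\quad L=\ell^{20},\quad T=\ell^{80}.
\]
The letter $C$ denotes absolute constants. The letter $P$ denotes quantities bounded by a fixed power of $\Lambda$, so that $P=e^{O(\sqrt\zeta)}$. A probability $O(e^{-\Lambda^2/C})$ is called \emph{negligible}. We discard only $e^{O(\Lambda)}$ possibilities of negligible probability, often without comment.

We use Freedman's inequality \cite{Freedman}: a martingale with increments bounded by $a$, and conditional variances summing to at most $v$, exceeds $x$ with probability at most $\exp[-x^2/(2v+2ax)]$.

Time is cut into nested \emph{steps}, \emph{slabs} and \emph{periods}, of durations $t_0$, $S$ and $T$. Rounding to whole taps alters these by a relative amount below $e^{-\zeta}$, which we ignore. A \emph{cell} is a slab times an interval of length $L$. A \emph{box} is a period times an interval of length $T^2$.

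To localize the dynamics, choose two end rods. Whenever one of them is ejected, replace it by the nearest unejected rod on its inner side. The \emph{sheltered stretch} between them evolves independently of the outside. At each tap an end moves past at least $k$ rods with probability $p_n^k$. So in a duration $t\ge\Lambda^2$ it passes at most $2t$ rods, apart from a negligible probability. The same argument bounds by $Ct$ the distance travelled by any gap which we follow.

\medskip\noindent\emph{Exchanges alone.} Consider the linear process $y$ in which each isolated ejected rod performs an exchange and nothing else happens. A given rod does so with probability $\pi_n=p_n(1-p_n)^2$. This is a discrete-time form of the model of Kipnis, Marchioro and Presutti \cite{KMP}. Independent unit exponentials $\xi_j$ remain so under it, even when the ejections are prescribed. In a sheltered stretch the true process coincides with the linear one until the first event.

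After a duration $t$ we have $y_0=\sum_jh_jy_j(0)$. To find $h$ we start from $h_j=\delta_{j0}$ and read the taps backwards. An exchange replaces both $h_j$ and $h_{j+1}$ by $Uh_j+(1-U)h_{j+1}$; this is the averaging process used in \cite{DFG}. The operation does not increase $\max h$, and it keeps $h$ unimodal.

The mass $M=\sum h_j$ is a martingale. It is the conditional mean of $\xi_0$ given the taps, so $\mathbb Ee^{M/2}\le2$, and $M$ ever exceeds $\mu$ with probability at most $2e^{-\mu/2}$.

One tap lowers the mean of $\sum h_j^2$ by $(\pi_n/3)\sum(h_{j+1}-h_j)^2$. Let $\mu\ge1\ge\beta$. While $M\le\mu$ and $\max h>\beta$, there is a site within $2\mu/\beta+1$ of the maximum at which $h\le\beta/2$. The last sum is then at least $\beta^3/(12\mu)$. Since $\sum h_j^2\le\mu$, this situation lasts a mean duration at most $C\mu^2/\beta^3$, from whichever moment we start. Markov's inequality, used $\lceil\mu\rceil$ times in succession, gives
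\begin{equation}\label{decay}
\Pr\{\max h>\beta\}\le Ce^{-\mu/2}\qquad\text{for }t\ge C\mu^3/\beta^3 .
\end{equation}

The first consequence is local equilibrium. Suppose that $0\le y(0)\le1$, and that its block means within $5S$ sites of $j$ are within $\delta$ of some $\theta\le1$. Let $\xi$ be driven by the same taps, from independent initial values. Then, apart from a negligible probability,
\begin{equation}\label{le}
|y_j-\theta\xi_j|\le\delta'\qquad\text{for }t_0\le t\le2S .
\end{equation}
Indeed, near $j$ the block means of $\xi(0)$ are within $\delta$ of $1$ and its entries are below $\Lambda^2$. So the sum of $y(0)-\theta\xi(0)$ over an interval $I$ is at most $2\delta|I|+\ell\Lambda^2$ in modulus. The level sets of $h$ are intervals within $2t$ of $j$. Integrating over the levels gives $|y_j-\theta\xi_j|\le2\delta M+\ell\Lambda^2\max h$. Now use (\ref{decay}) with $\mu=\Lambda^2$ and $\beta=\delta/\ell$. If only the upper bound on the block means is assumed, the same argument gives $y_j\le\theta\xi_j+\delta'$.

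The second consequence is that a dispersed volume rarely reassembles. Let $e$ be the linear process started from a unit volume, placed on one gap or shared between two. Then
\begin{equation}\label{ret}
\Pr\{\text{some exchange produces an entry }e_j>1-\eta\}\le C\eta .
\end{equation}
By linearity it is enough to start from one gap. By translation invariance, the mean number of entries of $e$ above $1/4$ equals that of $h$. By (\ref{decay}) this is at most $4\mathbb E[M;\max h>1/4]\le C\exp(-t^{1/3}/C)$, which is integrable in $t$. Hence the mean number of exchanges which share out more than $1/2$ is bounded. Each of these produces an entry above $1-\eta$ with probability at most $2\eta$.

\medskip\noindent\emph{Sequences of events.} Order the events of one tap with the captures first, and otherwise from left to right. Consider a sheltered stretch in which at some moment
\begin{equation}\label{dom}
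x_j\le\theta\xi_j+\theta',\qquad\theta+\theta'\le2/\zeta,
\end{equation}
where the $\xi_j$ are independent unit exponentials, independent of the later taps. Put $\chi=3/[4(\theta+\theta')]\ge3\zeta/8$.

Prescribe a list of events by their taps $n_i$, their types $k_i\to k_i'$, and their positions counted in rods from the left end. Let $m=\sum k_i$. Let $g\ge0$ be the largest partial sum of the $k_i'-k_i$, the empty sum included. Then
\begin{equation}\label{list}
\Pr\{(\ref{dom})\text{ holds and the next events are those listed}\}\le16^me^{-\chi g}\prod_ip_{n_i}^{k_i}.
\end{equation}

To see this, attach the random choices of each tap to the positions. The prescribed ejections have probability $\prod p_{n_i}^{k_i}$. Fix all the ejections and run a comparison process $y$ from $\theta\xi+\theta'$. It performs the exchanges, but at the $i$th listed event its $k_i+1$ entries, of sum $s_i$, are removed and replaced by $k_i'+1$ fresh copies of $\theta\xi+\theta'$.

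If the list is realized, the excess $\sum(x_j-y_j)_+$ starts at zero. It is not increased by exchanges or by the motion of the ends, and it grows by at most $s_i+k_i-k_i'$ at the $i$th event. As it cannot be negative, $g\le\sum s_i$.

Now $\sum s_i$ is linear in the initial and fresh entries. By Jensen's inequality the mean of $\exp(\chi\sum s_i)$ can only grow if $\theta\xi+\theta'$ is replaced by $(\theta+\theta')\xi$. After this replacement the removed entries, at most $2m$ in number, are independent exponentials, and each contributes a factor $4$. Markov's inequality proves (\ref{list}).

If the list contains $B$ captures and $D=\sum(k_i-1)$, then $g\ge B-D$ and $m\le B+2D$. So (\ref{list}) is at most $(16e^{-\zeta/8})^m\prod p_{n_i}$. Summing over lists, for a stretch of length $P$ followed for a duration $P$, we get
\begin{equation}\label{size}
\Pr\{(\ref{dom})\text{ holds and the events have total size}\ge m\}\le(Pe^{-\zeta/8})^m .
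\end{equation}

\medskip\noindent\emph{The induction.} In the range of interest the one-tap maps (\ref{kin}) and (\ref{pm}) are increasing in $X$. The sequence $X^+$ cannot rise when it is above $1/\zeta$, and $X^-$ cannot fall from $1/(2\Lambda)$ to $1/(3\Lambda)$ in $e^\Lambda$ taps. Changing $X$ by a factor $1\pm\varepsilon$ changes $b(X)$ by a factor of at least $e^{\varepsilon\zeta/3}$. Hence $(1+\varepsilon)X_n$ is a supersolution and $(1-\varepsilon)X_n$ a subsolution of the respective equations (\ref{pm}). This proves the last assertion of (i).

Define the barriers
\[
u_n=X_n^++\gamma,\qquad w_n=X_n^--\gamma(1-X_n^+).
\]
They lie between $1/(4\Lambda)$ and $3/(2\zeta)$, and their increments satisfy
\begin{align}
\Delta u&\ge(1+\varepsilon)p^2-(1-\varepsilon)p\,b(u),\label{du}\\
\Delta w&\le(1-\varepsilon/2)p^2-(1+\varepsilon)p\,b(w)-(\gamma/2)\,p\,b(u).\label{dw}
\end{align}
We show that the following three properties persist, apart from a negligible probability.
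\begin{itemize}
\item[(A)] Every block mean lies between $w_n$ and $u_n$.
\item[(B)] Two block means taken at most $10L$ apart in space and $3S$ apart in time differ by at most $\delta$.
\item[(C)] The events meeting any one box have total size at most $K$.
\end{itemize}
At tap $n$ we assert (A) within distance $3(e^\Lambda+1-n)e^\Lambda$ of the origin, and (B) and (C) for a further $e^\Lambda$ and $2e^\Lambda$ respectively. These margins contain every region used below. At each tap we verify (C), then (B), then (A), assuming all that has been verified before. Initially all block means are within $\delta/4$ of $X_0$, by Hoeffding's inequality.

To verify (C), take a box beyond the first period. During the preceding period its interval and the two neighbouring ones are met by at most $3K$ events. So some step is \emph{clean}, that is free of such events. At the end of this step (A) and (\ref{le}) give (\ref{dom}), with $\theta=3/(2\zeta)$ and $\theta'=\delta'$, in the stretch sheltered by the three intervals. In the first period (\ref{dom}) follows directly from (\ref{init}), the end rods being chosen by their serial numbers. The stretch covers the box throughout its period. Equation (\ref{size}), summed over the possible clean steps, shows that a total size above $K$ is negligible.

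\medskip\noindent\emph{Averages along the line.} Fix taps $n_0<n$, and give a tag to each gap present at $n_0$. In an event the old gaps pass their tags to the new ones in order from the left, any surplus going to the last new gap. Thus untagged gaps arise only when rods are gained.

Follow one tag and always give its gap the label $0$. Let $G_i$ be the distribution, after taps $i+1,\dots,n$, of a walk which starts at $0$ and steps to either side with probability $\pi/2$ at each tap. It is symmetric and decreasing in $|j|$, and $\max G_i\le C(\tau_n-\tau_i)^{-1/2}$. Put
\begin{equation}\label{A}
A_i=\sum_jG_i(j)\,\bar x_j(i)=\sum_j\phi_i(j)\,x_j(i),
\end{equation}
where $\phi_i\le1/\ell$ is the block average of $G_i$. Then $A_n=\bar x_0(n)$.

Carry out each tap by making the exchanges first and then the events, from the outside inwards. The mean effect of the exchanges on $x$ is one step of the walk, so they contribute a martingale to $A$. Its increments are at most $C/\ell$, because $\phi$ is unimodal. Exchanges more than two sites apart are independent, so the conditional variance is at most $C\pi_i\sum_j[\phi_i(j+1)-\phi_i(j)]^2$. This is at most $C$ times the loss of $\sum\phi^2$ in that step of the walk. The variances therefore sum to at most $C/\ell$, and the martingale stays below $C\Lambda/\sqrt\ell\ll\delta$ in modulus.

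An event of size $k$ changes $A$ by at most $Ck$ times the largest value of $\phi$ at or beyond its position. Summing over boxes with (C), the events of any duration $2T$ change $A$ by at most $CK/\ell\ll\delta$.

Now (B) follows. Take $n_0$ a duration $T$ before the later of the two times, or $n_0=0$ if this is impossible. By (C) each block has a tag within $CK$ gaps of its centre, and at $n_0$ the two tags are at most $CL$ labels apart. Each block mean equals the corresponding $A_{n_0}$ up to $o(\delta)$. If $n_0=0$, both averages are within $\delta/4$ of $X_0$. Otherwise the two kernels differ by $O(L/\sqrt T)\ll\delta$ in total variation.

\medskip\noindent\emph{Rates in a cell.} Let $c$ be a cell beyond the first slab. Let $\theta_c$ be the block mean at its left end at the beginning of the preceding slab. Let $d$ and $d'$ be the sums of $p_n^2$ over its own slab and the preceding one, and put
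\[
R=L\,[\,d+d'+Sb(\theta_c)\,].
\]
Assign each event to the cell which contains the left end of its first rod. Let $J^+$ and $J^-$ be the sums over the cell of the positive and negative parts of $k'-k$. Let $\hat J=\sum(k-1)\ge J^-$. Let $I$ be the indicator that (A)--(C) persist to the end of the slab. We claim that
\begin{align}
\mathbb E\hat J&\le Ld+C\eta R,&\Pr\{J^-\ge1\}&\ge Ld-C\eta R,\label{loss}\\
\mathbb E[J^+I]&\le LSb(\theta_c)+C\eta R,&\Pr\{J^+\ge1\}&\ge LSb(\theta_c)-C\eta R.\label{gain}
\end{align}
The lower bounds are conditional on the history up to the beginning of the slab, and the upper bounds on the history up to the beginning of the preceding slab. In both cases (A)--(C) are assumed to hold in that history. Negligible terms are absorbed because $b(\theta_c)\ge e^{-4\Lambda}$.

The first bound in (\ref{loss}) counts adjacent ejected pairs. For the second, use the stretch sheltered by the cell's interval. Until its first multiple run it contains at least $L(1-C/\zeta)$ rods, and its gaps sum to at most $CL/\zeta$. An ejected pair with gap sum $s$ gives $2\to1$ with probability at least $1-2s$. So tap $n$ produces such a loss with probability at least $Lp_n^2(1-C/\zeta)$. The probability of an earlier multiple run is at most $(L+1)d\ll\eta$. Summing over the tap at which the first multiple run occurs gives the bound.

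For the lower bound in (\ref{gain}), start the linear process at the beginning of the slab. Put $z=(1+\delta')/\theta_c$. Call it a \emph{crossing} when an exchange produces an entry $\xi_j>z$, after the first step and at least $3S$ sites from the ends of the stretch. The mean number of crossings is $LSb(\theta_c)[1-O(1/\zeta)]$.

Given a crossing, the field $\xi$ is a fresh exponential field plus a volume $z$ on one gap, since the exponential law has no memory. A later crossing needs either the possibility in (\ref{ret}) or an entry above $\eta z$ in the fresh field. So a further crossing, in the same tap or later, has probability at most $C\eta+Pe^{-\eta z}\le C\eta$. A multiple run in the stretch has conditional probability at most $CLd\ll\eta$. Counting last crossings, we find that a crossing occurs, with no multiple run, with probability at least $LSb(\theta_c)(1-C\eta)$. By (B) and (\ref{le}), either that crossing is a capture or an earlier capture has occurred.

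For the upper bound in (\ref{gain}), let $c_1,c_2,c_3$ be the cell's interval widened on each side by $L,2L,3L$. We divide the events of the cell which gain rods into three classes.

\emph{Primary captures} are those preceded by no event in $c_1$ since the beginning of the previous step. Apply (\ref{le}) from that moment. A primary capture needs an exchange which produces $\xi_j\ge(1-\delta')/\theta_c$. Their mean number is thus at most $LSb(\theta_c)(1+C\eta)$.

\emph{Returns} are the remaining captures which follow a $2\to1$ event in $c_1$, with no other event in $c_2$ since the beginning of the step before that event. This step is required to lie in one of the two slabs. At its end (\ref{dom}) holds with $\theta=\theta_c$ and $\theta'=\delta'$. After the loss we have $x\le y+(1+s)e$. Here $y$ is the comparison process, $s$ is the sum removed from it, and $e$ is a unit volume as in (\ref{ret}). By the Jensen argument above, $s$ and each entry of $y$ exceed $\eta/2$ with probability at most $Ce^{-\chi\eta/2}$. If none of them does, a capture needs the possibility in (\ref{ret}). Each ejected pair therefore leads to a return with probability at most $C\eta+Pe^{-\chi\eta/2}\le C\eta$. The mean number of returns is at most $C\eta L(d+d')$.

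All other gains are \emph{exceptional}. When $I=1$ the preceding slab contains a step which is clean in $c_3$. List the subsequent events in the stretch sheltered by $c_3$, up to the exceptional gain. The list is neither a single capture nor a $2\to1$ followed by a capture, since the gain would then be primary or a return. It must therefore begin in one of these ways:
\begin{itemize}
\item a capture followed by any event;
\item a run with $k\ge3$, or with $k=2$ and $k'\ge3$;
\item two multiple runs;
\item a $2\to2$ followed by a capture;
\item a $2\to1$ followed by a capture and any third event.
\end{itemize}
By (\ref{list}) with $\theta=\theta_c$ and $\theta'=\delta'$, these have total probability at most
\[
P\,[\,e^{-2\chi}+(d+d')(e^{-\chi}+e^{-\zeta})\,]\le Pe^{-\zeta/5}R .
\]
Multiplying by the number of possible clean steps, and by the bound $K$ on $J^+$, leaves less than $\eta R$. This proves (\ref{gain}).

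We shall add these estimates with weights $\omega_c\ge0$. The weights must be known at the beginning of the preceding slab, and must satisfy $\sum_c\omega_c\le C/L$ in each slab. The weighted sum over one slab of $\hat JI$, of $J^+I$, or of either indicator in (\ref{loss}) and (\ref{gain}), is then at most $CK/L$. Apply Freedman's inequality to even and odd slabs separately, with dyadic values of $v$. Over any range of slabs, the total differs from the sum of its conditional means by at most a fraction $\eta$ of that sum plus $CK\Lambda^2/(\eta L)$. We refer to this as \emph{concentration}.

\medskip\noindent\emph{The barriers.} Suppose that (A) first fails at tap $n$. Put $r_i=p_i^2+p_ib(u_i)$ and $r_*=\Lambda^{-10}$. Let $n_0$ be the last slab boundary with $\sum_{n_0<i\le n}r_i\ge r_*$, or $0$ if there is none. In either case the sum is at most $2r_*$. Over a duration $2T$ the $r_i$ sum to at most $Pe^{-\zeta/2}\ll\delta$. Pieces of that length at the ends of the time interval may thus be dropped from the sums below.

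We first check that the tags placed at $n_0$ remain dense. Consider two initially adjacent tags. While fewer than $L/10$ gaps lie between them, those gaps stay within a bounded number of cells, known a slab in advance. Concentration with weights $1/L$ bounds the gains in these cells by $CLr_*+CK\Lambda^2/\eta\ll L$. So the number of gaps between the tags never reaches $L/10$. By (B) there is consequently a tag with
\begin{equation}\label{viol}
A_n>u_n-\delta\qquad\text{or}\qquad A_n<w_n+\delta .
\end{equation}

We now evaluate the contribution of the events to $A$. The first slab and the last duration $T$ contribute $o(\delta)$, as shown above. In the remaining time $\max G\le C/L^2$.

At the beginning of the slab preceding a cell $c$, let $m_c=L[1+O(1/\zeta)]$ be the number of gaps in its interval. Let $j_c$ be the label of the first of them, let $\Omega_c$ be their total $G$-weight, and put $\omega_c=\Omega_c/m_c$. Then
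\begin{equation}\label{avg}
\sum_c\Omega_c=1,\qquad\sum_c\Omega_c\theta_c=A+O(\delta),
\end{equation}
by (B). By (C), the label of any block affected by an event in $c$ is within $CL+\kappa|j_c|$ of $j_c$, where $\kappa=CK/T^2$. Let $o_c$ be the oscillation of $G$ over this range of labels and over the two slabs. A label $j$ lies in the ranges of at most $C(1+\kappa|j|/L)$ cells, and one tap changes $G$ by $\pi/2$ times its second difference. Unimodality therefore gives
\[
\sum_co_c\le CS\max_i\sum_j(1+\kappa|j|/L)\,|G_i(j+1)-G_i(j)|\le CS/L^2 .
\]

An event $k\to k'$ changes the sum of the affected block means by exactly $k-k'$, since each gap belongs to $\ell$ blocks. It also shifts the labels of the more distant blocks by at most $k$. Their means are below $3/\zeta$, and $G$ is monotone on each side of the tag. Thus the event changes $A$ by
\begin{equation}\label{one}
(k-k')\,\omega_c+O\big(k\,[\,\omega_c/\zeta+\ell\,o_c\,]\big).
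\end{equation}
The sizes in a cell sum to at most $2\hat J+J^+$. Apply concentration with the weights $\omega_c$ and with the weights $\ell o_c$. The latter contribute $O(\ell Sr_*/L)+o(\delta)=o(\delta)$. Let $B_i=\sum_c\Omega_cb(\theta_c)$, summed over the cells of the slab containing tap $i$. For $n_0\le n'\le n$ we obtain
\begin{equation}\label{drift}
A_{n'}-A_{n_0}=\sum_{n_0<i\le n'}(p_i^2-p_iB_i)+O(\eta)\sum_{n_0<i\le n'}(p_i^2+p_iB_i)+O(\delta).
\end{equation}
By (A) we have $B_i\le2b(u_i)$. So $A$ varies by only $O(r_*)$ between $n_0$ and $n$, as do the barriers.

In the first case of (\ref{viol}) it follows that $A_i\ge u_i-Cr_*$ throughout. The function $b$ is convex on $(0,1/2)$, and $b'/b\le C\Lambda^2$ in the range concerned. So (\ref{avg}) gives $B_i\ge(1-C\Lambda^2r_*)\,b(u_i)$. Since $\eta\ll\varepsilon$, equations (\ref{du}) and (\ref{drift}) yield
\[
A_n-u_n\le A_{n_0}-u_{n_0}-(\varepsilon/2)\textstyle\sum r_i+C\delta .
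\]

In the second case $A_i\le w_i+Cr_*$ throughout. For $w\le\theta\le u$ we have $b(\theta)\le b(w)+C\Lambda^2b(u)(\theta-w)$. So (\ref{avg}) gives $B_i\le b(w_i)+C\Lambda^2r_*b(u_i)$. Since $\Lambda^2r_*\ll\gamma$, equations (\ref{dw}) and (\ref{drift}) yield
\[
A_n-w_n\ge A_{n_0}-w_{n_0}+(\gamma/4)\textstyle\sum r_i-C\delta .
\]

If $n_0>0$, then $w_{n_0}\le A_{n_0}\le u_{n_0}$ and $\gamma\sum r_i\ge\gamma r_*\gg\delta$. If $n_0=0$, then $A_0$ is at least $\gamma/2$ from both barriers. Either way (\ref{viol}) is contradicted. Thus (A) persists, and (i) is proved.

For (ii), apply (\ref{size}) with $m=1$ after a clean step in the preceding slab. With probability tending to one, no event meets $[-L,2L]$ during the current or the previous step. By (B) and (\ref{le}) the gaps in $[0,L]$ are then $\theta\xi_j+O(\delta')$, where $\theta/X_n\to1$ and $\delta'/X_n\to0$. The law of large numbers completes the proof.

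\section{``Two-volumes'' model of hard rods: solution of the kinetic equation}

By (\ref{main}), the local value of $\rho/(1-\rho)$ lies between $1/X^+-o(1)$ and $1/X^-+o(1)$. It is therefore enough to analyse $z=1/X^\pm$ for both signs. The statements about $\rho$ below hold with probability tending to one. A single tap changes $z$ by $o(1)$, so the variable $Q=e^z/z^2$ obeys
\begin{equation}\label{Q}
\Delta Q=2p\,[1+o(1)]-p^2z^2Q\,[1+o(1)].
\end{equation}

At constant $p$ the sequences (\ref{pm}) move monotonically towards fixed points, at which $z=\ln(2/p)+O(\varepsilon)$. As long as $z$ is further than $\varepsilon$ from its fixed point, $|\Delta X|\ge\varepsilon p^2/C$. Hence for $p^{-2}\le n\le e^\Lambda$, whatever the initial state (\ref{init}),
\begin{equation}\label{steady}
\frac{\rho}{1-\rho}=\ln\frac2p+O(\varepsilon).
\end{equation}
This is the derived relation between compactivity and tap strength. During the approach from a loose state the first term of (\ref{Q}) dominates. Then $Q\simeq Q_0+2pn$, which is the familiar inverse logarithmic law.

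For the remaining results let $N\to\infty$. Choose $\zeta$ with $(\ln\ln N)^3\le\zeta=o(\ln N)$, and start from the loose state $X_0=1/\zeta$. Any fixed power of $N$ is then an admissible number of taps, and $\Lambda=N^{o(1)}$.

\medskip\noindent\emph{The two branches.} Following the experimental procedure, apply $N$ taps at each of finitely many strengths $p=N^{-\alpha_i}$, with $\alpha_i>0$ and $\alpha_i\ne1/2$. Let $y_i$ be the limit of $\rho/[(1-\rho)\ln N]$ after the $i$th strength. Then $y_0=0$ and
\begin{equation}\label{rule}
y_i=\begin{cases}\alpha_i,&\alpha_i<1/2,\\ \max(y_{i-1},\,1-\alpha_i),&\alpha_i>1/2.\end{cases}
\end{equation}

To prove this, note that $Q$ grows by between $p/C$ and $Cp$ per tap while $z<\ln(2/p)-1$. Likewise $X$ grows by between $p^2/C$ and $Cp^2$ per tap while $z>\ln(2/p)+1$. If $\alpha<1/2$, then $Np^2\to\infty$, and $z$ comes within $1$ of $\ln(2/p)$ from either side. If $\alpha>1/2$, then $\Lambda^2Np^2\to0$, so $z$ cannot fall by more than $o(1)$. Meanwhile $Q$ rises by at most $CNp$, and it rises by at least $Np/C$ unless $z$ already exceeds $\ln(2/p)-1>(1-\alpha)\ln N$. This gives (\ref{rule}).

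Now raise the strength in small increments from $\alpha>1$. The density first climbs the irreversible branch $y=\max(0,1-\alpha)$. At $\alpha=1/2$ it meets the steady curve $y=\alpha$, along which it falls. On every later sweep, in either direction, it follows
\begin{equation}\label{rev}
y=\min(\alpha,1/2),
\end{equation}
to within the size of the increments. This is the reversible branch, with its plateau at weak tapping.

\medskip\noindent\emph{The junction of the branches.} Let $p$ change by a factor $e^{\pm1/N}$ at each tap. Start at $p=1/N$ and cycle a fixed number of times between $1/N$ and $N^{-1/4}$. Put $s=p\sqrt{N/8}\,\ln N$. For $s$ in any compact subset of $(0,\infty)$,
\begin{equation}\label{loop}
\frac{\rho}{1-\rho}=\ln\!\big[\sqrt{2N}\,\ln N\;F(s)\big]+o(1),
\end{equation}
where
\begin{align}
F_1(s)&=e^{-s^2}\int_0^se^{t^2}dt&&\text{on the first ascent,}\label{F1}\\
F_2(s)&=e^{s^2}\int_s^\infty e^{-t^2}dt&&\text{on every descent,}\label{F2}\\
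F_3(s)&=F_1(s)+\tfrac12\sqrt\pi\,e^{-s^2}&&\text{on every later ascent.}\label{F3}
\end{align}

To derive this, put $\bar z=\frac12\ln N$ and $F=\bar zQ/\sqrt{8N}$. Equation (\ref{Q}) becomes
\begin{equation}\label{F}
\Delta F=|\Delta s|\,\big\{[1+o(1)]-2sF\,(z/\bar z)^2\,[1+o(1)]\big\},
\end{equation}
with $F=o(1)$ initially. When $F\ge1$ we have $z/\bar z\ge1-o(1)$. So $F$ can increase beyond $1$ only while $s\le1$, and by at most $1+o(1)$ in each passage. Hence $F$ is bounded.

It follows that either $F\le1/\bar z$, or $z/\bar z=1+o(1)$. In both cases $F(z/\bar z)^2=F+o(1)$. On bounded intervals of $s$, (\ref{F}) therefore converges to
\[
\pm\,dF/ds=1-2sF .
\]
The first ascent starts from $F(0)=0$, which gives (\ref{F1}). On a descent the bounded value at $s=s_0$ is forgotten at the rate $e^{s^2-s_0^2}$, and letting $s_0\to\infty$ gives (\ref{F2}). The next ascent starts from $F_2(0)=\sqrt\pi/2$, which gives (\ref{F3}). Finally $z=\ln Q+2\ln\bar z+o(1)$, which is (\ref{loop}).

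For large $s$ all three functions behave as $1/(2s)$, and (\ref{loop}) reduces to (\ref{steady}). The irreversible branch $F_1$ is Dawson's integral, whose maximum lies at $s\approx0.92$.

\medskip\noindent\emph{The best protocol.} Minimizing the increment in (\ref{pm}) over $p$ gives $\Delta X^-\ge-[1+o(1)]\,e^{-2/X^-}$. So $\frac12X^2e^{2/X}$, evaluated at $X^-$, grows by at most $1+o(1)$ per tap. Its initial value is $N^{o(1)}$. Therefore every admissible protocol of $N$ taps ends with
\begin{equation}\label{best}
\frac{\rho}{1-\rho}\le\frac12\ln N+\ln\ln N-\frac12\ln2+o(1).
\end{equation}
Conversely, choose $p_n=e^{-1/X^+_{n-1}}$. This is admissible, and it gives $\Delta X^+=-(1-3\varepsilon)e^{-2/X^+}$. The same quantity, evaluated at $X^+$, now grows by $1+o(1)$ per tap, and equality holds in (\ref{best}). For $n\gg e^{2\zeta}$ this optimal schedule is $p_n\simeq\sqrt{2/n}\,/\ln n$.

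\section{Discussion}

In the present model the volume ensemble is produced by the dynamics, and the compactivity is a variable with its own equation of motion. The steady state, the logarithmic relaxation and both branches of the hysteresis curve are solutions of that one equation.

The relation guessed in \cite{EG} makes $X$ proportional to $(a/g)^2$, where $a/g$ is the tap acceleration in units of gravity. By (\ref{steady}), it holds here to leading order exactly when $\ln(1/p)$ is proportional to $(g/a)^2$. The dependence of $p$ on $a$ is a question of mechanics which our model does not address.

The plateau of the reversible branch was identified in \cite{EG} with $X=0$. We find instead $X\simeq2/\ln N$, set by the speed of the ramp. The irreversibility point also moves with the ramp, as $p\approx N^{-1/2}$ up to logarithmic factors. The difference between $F_2$ and $F_3$ shows that the reversible branch retains a narrow loop. Its height in density is of order $(\ln N)^{-2}$, whereas the two main branches are separated by an amount of order $(\ln N)^{-1}$. A residual loop of this kind was seen in the simulations of \cite{TTV2}.

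The results are asymptotic, and we have not tried to make the constants realistic. The model is one-dimensional, with blocking in place of mechanical stability. The initial packing may be far looser than any state reached later, but it must still have $X_0\le1/\zeta$, so a fresh random deposit is not covered. Nor are strong taps, for which the ensemble is known to fail: at $p=1$ the dynamics is random sequential adsorption \cite{TV}. Whether a closed equation for the compactivity survives in higher dimensions remains open.

\end{document}
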